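\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ovl}[1]{\overline{#1}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\pr}{pr}

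\begin{document}

\title{Metric Local Models for Singular Quiver Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that around each of its points a Nakajima quiver variety, and more generally any hyper-K\"ahler quotient by a compact group, has a complex symplectic chart modeled on a linear quotient in which the metric differs from the cone metric by $O(r^2)$. The bound is uniform up to the singular set, which need not be isolated, and the exponent is optimal. We use this to describe the quiver varieties of extended Dynkin quivers as hyper-K\"ahler orbifolds, for all parameters and all dimension vectors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Q$ be a quiver with vertex set $Q_0$ and let $v\in\Z^{Q_0}_{\geq0}$. The representations of dimension $v$ of the doubled quiver form a quaternionic vector space $\Rep(\ovl Q,v)$, on which $G_v=\prod_iU(v_i)$ acts with a hyper-K\"ahler moment map $\mu$. Nakajima's quiver varieties \cite{Nak} are the quotients
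\[ \cM_\xi(Q,v)=\mu^{-1}(\xi)/G_v,\qquad \xi=(\xi_1,\xi_2,\xi_3)\in\R^3\otimes\R^{Q_0}. \]
They are in general singular, and they are partitioned by orbit type into hyper-K\"ahler manifolds, which we call strata.

When $Q$ is an extended Dynkin quiver and $v=\delta$ is its minimal positive imaginary root, these are the spaces of Kronheimer \cite{Kr}. Helle \cite[Theorem~1.1]{Helle} determined their singularities under the assumption $\xi_1=0$. The singular points correspond to the irreducible components of the system of roots orthogonal to $\xi$, and each has a neighborhood homeomorphic to a ball in $\C^2/\Gamma$, diffeomorphically away from the center. In this paper we remove the restrictions on $Q$, $v$ and $\xi$ from the local description, and we make it a description of the metric.

Our first result holds for all hyper-K\"ahler quotients. Let a compact Lie group $G$ act on a hyper-K\"ahler manifold $(M,g,I,J,K)$ with moment map $\mu$, let $\xi\in\R^3\otimes(\fg^*)^G$, and put $\cM=\mu^{-1}(\xi)/G$. We assume neither that $M$ is complete nor that the action extends to the complexified group. Given $x\in\cM$, choose $p\in\mu^{-1}(\xi)$ above $x$. Let $H$ be its stabilizer and let $W\subset T_pM$ be the orthogonal complement of the quaternionic span of $T_p(G\cdot p)$. The linear quotient
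\[ \cC=\mu_W^{-1}(0)/H \]
is a cone with radius function $r([w])=|w|$. We write $g_\cC$ for the metric on its strata, $\cC_\eps=\{r<\eps\}$, and $\omega_\C=\omega_J+\ii\omega_K$.

\begin{theorem}\label{Metric-Theorem}
For every $x\in\cM$ there are constants $\eps,A>0$, an open neighborhood $U$ of $x$ and a homeomorphism $\phi\colon\cC_\eps\to U$ with $\phi(0)=x$ and the following properties.
\begin{enumerate}[label=(\arabic*)]
\item $\phi$ maps each stratum of $\cC_\eps$ onto a stratum of $U$, biholomorphically with respect to $I$, and $\phi^*\omega_\C=\omega_\C$.
\item At every point of every stratum of $\cC_\eps$,
\[ (1-Ar^2)\,g_\cC\;\leq\;\phi^*g\;\leq\;(1+Ar^2)\,g_\cC. \]
\end{enumerate}
If $\cM=\cM_\xi(Q,v)$, with $Q$, $v$ and $\xi$ arbitrary, then $\cC$ is the quiver variety $\cM_0(Q_x,v_x)$ of the local quiver defined in Section~\ref{Sec-Quiver}.
\end{theorem}

The constant $A$ does not depend on the distance to the lower strata, although the curvature of $g_\cC$ may be unbounded near them. It follows that $\phi$ is bi-Lipschitz on $\cC_t$ with constant $1+O(t^2)$, so that $\cC$ is the unique tangent cone at $x$ (Corollary~\ref{Distance-Cor}). At an isolated singularity we also obtain $|\nabla^k(\phi^*g-g_\cC)|=O(r^{2-k})$ for all $k$ (Corollary~\ref{Derivative-Cor}). The exponent $2$ cannot be raised (Remark~\ref{Sharp-Remark}).

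The complex geometry of the local model is well understood. For quiver varieties it goes back to \cite[Lemma~3.3]{Kr} and \cite[Section~6]{Nak}, and \'etale local models are given in \cite{CB03,BS}. Mayrand \cite[Theorem~1.4]{May} constructed a chart satisfying (1) whenever the action extends to the complexified group; this is the result used by Helle. None of these compares the metrics.

The closest results on the metric come from the theory of singular K\"ahler--Einstein spaces. Hein and Sun \cite{HS} proved polynomial convergence to the tangent cone for a class of isolated Calabi--Yau singularities. Chiu and Sz\'ekelyhidi \cite{CS} allowed non-isolated singularities, with convergence at the level of K\"ahler potentials; see also \cite{Zh}. Namikawa and Odaka \cite{NO} applied this theory to symplectic singularities and, under additional hypotheses, to hyper-K\"ahler quotients. They identify the tangent cone, and at isolated singularities they obtain $|\phi^*g-g_\cC|=O(r^a)$ for some unspecified $a>0$. Odaka \cite{Od} has since shown that every symplectic singularity carries a hyper-K\"ahler cone metric. In another direction, Dimakis and Rochon \cite{DR} use real blow-ups to describe the metrics on the links arising from the cones $\cM_0$ as wedge metrics. To our knowledge, a uniform comparison of the metric tensors in a holomorphic chart at non-isolated singularities is new, as are the sharp exponent and the absence of any hypothesis on the action.

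Here is the idea of the proof. After solving the moment map equations in the directions transverse to $\fh=\operatorname{Lie}(H)$, one is left with the complex moment map of $W$ and a perturbation $\nu_1$ of its real moment map $\nu_0$. We need to move each zero $w$ of $\nu_0$ to a zero $e^{\ii X}w$ of $\nu_1$ with $|X|=O(|w|^2)$. The implicit function theorem gives no uniform bound, because the linearized equation degenerates as $w$ approaches points with a larger stabilizer. However, equivariance forces the error $\nu_1-\nu_0$ to degenerate at a matching rate. This can be detected with finitely many conjugacy classes of test directions in $\fh$, and Brouwer's theorem then produces $X$.

For our second result let $Q$ be an extended Dynkin quiver with vertices $0,\dots,n$, where $\delta_0=1$. Let $\Phi\subset\Z^{n+1}$ be the finite root system supported on the vertices $1,\dots,n$. For $\alpha\in\Z^{n+1}$ write $\alpha\cdot\xi\in\R^3$ for the triple of scalar products, and let
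\[ \{\alpha\in\Phi:\alpha\cdot\xi=0\}=\Phi_1\sqcup\dots\sqcup\Phi_k \]
be the decomposition into irreducible root systems. Each $\Phi_j$ is of type $ADE$ and so corresponds to a finite group $\Gamma_j\subset\operatorname{SU}(2)$.

\begin{theorem}\label{Dynkin-Theorem}
Let $Q$ be an extended Dynkin quiver and let $\xi\in\R^3\otimes\R^{n+1}$.
\begin{enumerate}[label=(\arabic*)]
\item If $\delta\cdot\xi=0$, the singular points of $\cM_\xi(Q,\delta)$ are in natural bijection with $\Phi_1,\dots,\Phi_k$. The point corresponding to $\Phi_j$ has a neighborhood homeomorphic to $B_\eps/\Gamma_j$, where $B_\eps\subset\C^2$ is a ball, in such a way that the hyper-K\"ahler structure lifts to $B_\eps-\{0\}$ and extends real analytically to $B_\eps$. In this chart $I$ and $\omega_\C$ are standard and the metric is Euclidean up to $O(r^2)$.
\item Let $v$ be any dimension vector with $\cM_\xi(Q,v)\neq\emptyset$. If $\delta\cdot\xi\neq0$, then $\cM_\xi(Q,v)$ is a point. If $\delta\cdot\xi=0$, then for some $m\geq0$ there is a homeomorphism $\Sym^m\cM_\xi(Q,\delta)\cong\cM_\xi(Q,v)$ that is a hyper-K\"ahler isometry on the dense open set of $m$-tuples of distinct regular points.
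\end{enumerate}
In particular, every nonempty $\cM_\xi(Q,v)$ is a hyper-K\"ahler orbifold.
\end{theorem}

The combinatorial part of this theorem is obtained by a standard rotation of $\xi$ from Crawley-Boevey's results \cite{CB01}, following Helle. The algebraic counterpart of (2) is contained in \cite{CB02,BS}. The metric statement in (1), which has been expected since \cite{Kr}, is an application of Theorem~\ref{Metric-Theorem}.

Section~\ref{Sec-HK} fixes conventions for singular hyper-K\"ahler quotients. Section~\ref{Sec-Pert} contains the main estimate, and Section~\ref{Sec-Local} uses it to construct $\phi$. The consequences for distances and derivatives are drawn in Section~\ref{Sec-Cons}. We turn to quivers in Section~\ref{Sec-Quiver}, where we identify the cone $\cC$, and we prove Theorem~\ref{Dynkin-Theorem} in Section~\ref{Sec-Class}.

\section{Hyper-K\"ahler Reduction}\label{Sec-HK}

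For $S\in\{I,J,K\}$ put $\omega_S(a,b)=g(Sa,b)$. We identify $\fg$ with $\fg^*$ by an invariant inner product, and write $Yq\in T_qM$ for the vector generated by $Y\in\fg$. The components $\mu_S\colon M\to\fg$ of the moment map are equivariant and satisfy
\[ d\ip{\mu_S,Y}_q=\omega_S(Yq,\cdot\,). \]
Put $\mu_\R=\mu_I$ and $\mu_\C=\mu_J+\ii\mu_K$. The word holomorphic always refers to $I$; thus $\omega_\C$ and $\mu_\C$ are holomorphic. The moment map of a quaternionic representation $W$ is given by $\ip{\mu_{W,S}(w),X}=\frac12\ip{SXw,w}$. Subtracting $\xi$ from $\mu$, we assume until Section~\ref{Sec-Quiver} that $\xi=0$.

Let $q\in\mu^{-1}(0)$ have stabilizer $L$, with Lie algebra $\mathfrak l$. By equivariance of $\mu$, the spaces $\fg q$, $I\fg q$, $J\fg q$ and $K\fg q$ are mutually orthogonal. Let $W_q$ be the orthogonal complement of their sum, and let $E_q=W_q^L$ be its $L$-fixed part. Near $q$, all points of the fixed set $M^L$ have stabilizer $L$. On these points $\mu$ takes values in $\R^3\otimes\fn$, where $\fn=\fg^L\cap\mathfrak l^\perp$ is identified with the Lie algebra of $N_G(L)/L$. Indeed, $\mu$ is $L$-invariant on $M^L$ and its $\mathfrak l$-component is locally constant there.

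A \emph{stratum} of $\cM$, or of an open subset of $\cM$, is a connected component of the set of its orbits with a given conjugacy class of stabilizers. Near $[q]$ the stratum through $[q]$ is the reduction of $M^L$ by the free action of $N_G(L)/L$. The reduction theorem of \cite{HKLR} therefore gives the following.

\begin{theorem}[\cite{DS}, see also {\cite[Theorem~1.1]{May}}]\label{Strata-Theorem}
Each stratum is a hyper-K\"ahler manifold. Near $q$, the set $P_q=\mu^{-1}(0)\cap M^L$ is a submanifold with $T_qP_q=E_q\oplus\fn q$, and it submerses onto the stratum through $[q]$. The differential of this submersion vanishes on $\fn q$ and identifies $E_q$, with its metric and complex structures, with the tangent space of the stratum.
\end{theorem}

Fix $p\in\mu^{-1}(0)$. The vector fields $q\mapsto Yq$ and $q\mapsto IYq$ are holomorphic. By Lie's theorem \cite{Pal} they integrate to a local holomorphic action of the complexification $G^c$, defined for group elements near $1$ and points near $p$. In this action $e^{\ii Y}$ is the time-one flow of $q\mapsto IYq$. This flow preserves $\omega_\C$, because $\omega_\C(IYq,\cdot\,)=\ii\,d\ip{\mu_\C,Y}$ is closed. It preserves $\mu_\C^{-1}(0)$, because along it $\frac{d}{dt}\mu_\C=\ii[Y,\mu_\C]$. As in \cite{KN}, the real moment map is monotone:
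\begin{equation}\label{Monotone}
\frac{d}{dt}\ip{\mu_\R(e^{\ii tY}q),Y}=|Y(e^{\ii tY}q)|^2.
\end{equation}

\begin{lemma}\label{Unique-Lemma}
If $q$ is close to $p$, $\gamma\in G^c$ is close to $1$, and $\mu_\R(q)=\mu_\R(\gamma q)=0$, then $\gamma q\in G\cdot q$.
\end{lemma}
\begin{proof}
Write $\gamma=ke^{\ii Y}$ with $k\in G$ close to $1$ and $Y\in\fg$ small. The function differentiated in \eqref{Monotone} vanishes at $t=0$ and $t=1$. Hence $Yq=0$ and $\gamma q=kq$.
\end{proof}

\section{Perturbations of a Linear Moment Map}\label{Sec-Pert}

In this section $H$ is a compact Lie group acting unitarily on a Hermitian vector space $(W,I)$, with real inner product $\ip{\cdot,\cdot}$. We scale the invariant inner product on $\fh$ so that $|Xw|\leq|X||w|$. Let $\omega_0=\ip{I\cdot,\cdot}$, and define $\nu_0\colon W\to\fh$ by $\ip{\nu_0(w),X}=\frac12\ip{IXw,w}$.

Let $\omega_1=\omega_0+\beta$ be a smooth $H$-invariant $2$-form on the ball $B_R\subset W$. We assume that, for some $c>0$ with $cR^2\leq\frac12$, the form $\beta$ and its derivative satisfy
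\begin{equation}\label{Beta-Bound}
|\beta_w|\leq c|w|^2,\qquad |D\beta_w|\leq c|w|
\end{equation}
in operator norm. Let $\nu_1\colon B_R\to\fh$ be equivariant, with $\nu_1(0)=0$ and $d\ip{\nu_1,X}_w=\omega_1(Xw,\cdot\,)$. Our aim is to compare the zeros of $\nu_0$ and $\nu_1$. For a torus, the estimate we obtain is close in spirit to the boundedness of scaled projections in linear algebra \cite{St}. We begin with two elementary lemmas.

\begin{lemma}\label{Brouwer-Lemma}
Let $E$ be a Euclidean space and let $F\colon\{X\in E:|X|\leq\rho\}\to E$ be continuous. If $F(X)$ is not a negative multiple of $X$ for any $X$ with $|X|=\rho$, then $F$ has a zero.
\end{lemma}
\begin{proof}
Otherwise $-\rho F/|F|$ would be a continuous self-map of the ball without a fixed point.
\end{proof}

\begin{lemma}\label{Gap-Lemma}
There is a $\kappa>0$ with the following property. For each nonzero $X\in\fh$ there is a $Z\in\fh$ such that
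\begin{enumerate}[label=(\alph*)]
\item $[X,Z]=0$ and $\ip{X,Z}>0$,
\item $\ip{Xu,Zu}\geq\frac12|X||Zu|^2$ for all $u\in W$,
\item $|Zu|\geq\kappa|u|$ for all $u\in W$ orthogonal to $\ker Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
After conjugating and rescaling we may assume that $X$ is a unit vector in a fixed maximal abelian subalgebra $\ft$. Write $W=\bigoplus W_\alpha$, where $X\in\ft$ acts on $W_\alpha$ as $\alpha(X)I$. For a unit vector $Z\in\ft$, consider the unit vectors $X\in\ft$ with
\[ \ip{X,Z}>0\qquad\text{and}\qquad\alpha(X)\alpha(Z)\geq\tfrac12\alpha(Z)^2\quad\text{for all weights }\alpha. \]
They form a neighborhood of $Z$ in the unit sphere, since the inequality is vacuous when $\alpha(Z)=0$ and is otherwise strict at $X=Z$. For such $X$, (a) and (b) hold. Finitely many of these neighborhoods, with centers $Z_1,\dots,Z_N$, cover the sphere. Any $\kappa>0$ smaller than all the nonzero numbers $|\alpha(Z_l)|$ satisfies (c).
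\end{proof}

The next lemma is where equivariance enters. The essential point is that both right-hand sides are quadratic in $|Zu|$, which may be far smaller than $|u|$.

\begin{lemma}\label{Error-Lemma}
For $X$ and $Z$ as in Lemma~\ref{Gap-Lemma} and all $u\in B_R$,
\[ |\ip{\nu_1(u)-\nu_0(u),Z}|\leq\frac c\kappa|u|^2|Zu|^2,\qquad
|\beta_u(Zu,IXu)|\leq\frac{2c}\kappa|X||u|^2|Zu|^2. \]
\end{lemma}
\begin{proof}
Write $u=u^0+u'$ with $u^0\in\ker Z$ and $u'\perp\ker Z$. Then $Zu=Zu'$ and $|u'|\leq|Zu|/\kappa$. The function $f=\ip{\nu_1-\nu_0,Z}$ satisfies $f(0)=0$ and $df_y=\beta_y(Zy,\cdot\,)$, so it vanishes on $B_R\cap\ker Z$. Hence
\[ |f(u)|=\Big|\int_0^1\beta_{u^0+tu'}(tZu,u')\,dt\Big|\leq c|u|^2|Zu||u'|, \]
which gives the first estimate.

For the second, note that $IXu^0\in\ker Z$ because $X$ commutes with $Z$. The group $e^{tZ}$ fixes $u^0$ and $IXu^0$ and preserves $\beta$, so $\beta_{u^0}(e^{tZ}u,IXu^0)$ is independent of $t$. Differentiating gives $\beta_{u^0}(Zu,IXu^0)=0$. Therefore
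\[ \beta_u(Zu,IXu)=\beta_u(Zu,IXu')+(\beta_u-\beta_{u^0})(Zu,IXu^0). \]
By \eqref{Beta-Bound} each of the two terms is at most $c|X||u|^2|Zu||u'|$ in absolute value.
\end{proof}

\begin{proposition}\label{Key-Prop}
There are $A_0,\rho>0$ such that the following holds for $\{j,k\}=\{0,1\}$.
\begin{enumerate}[label=(\alph*)]
\item Two zeros of $\nu_k$ in $B_R$ that lie in the same $H^c$-orbit lie in the same $H$-orbit.
\item If $\nu_j(w)=0$ and $|w|<\rho$, there is an $X\in\fh$, fixed by the stabilizer $H_w$, with
\[ |X|\leq A_0|w|^2,\qquad |e^{\ii X}w|\leq2|w|<R,\qquad \nu_k(e^{\ii X}w)=0. \]
Moreover, $e^{\ii X}w$ has the same stabilizer in $H$ as $w$.
\item For small $\eps$, the rule $\tau[w]=[e^{\ii X}w]$ is a homeomorphism from $(\nu_0^{-1}(0)\cap B_\eps)/H$ onto an open neighborhood of $0$ in $\nu_1^{-1}(0)/H$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout we write $w_t=e^{\ii tX}w$.

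(a) Since $H^c=H\exp(\ii\fh)$, we may assume that the two zeros are $w$ and $w_1$. The function $|w_t|^2$ is convex, so $w_t\in B_R$ for $0\leq t\leq1$. On this interval
\[ \frac d{dt}\ip{\nu_k(w_t),X}=\omega_k(Xw_t,IXw_t)\geq\tfrac12|Xw_t|^2. \]
Hence $Xw=0$ and $w_1=w$.

(b) Put $A_0=16c/\kappa$ and choose $\rho_0>0$ with $A_0\rho_0^2\leq\frac12$ and $2\rho_0\leq R$. For $w=0$ take $X=0$. Otherwise let $r=|w|<\rho_0$, and consider $F(X)=\nu_k(e^{\ii X}w)$ on the ball of radius $A_0r^2$ in the fixed space $\fh^{H_w}$. By equivariance $F$ takes values in $\fh^{H_w}$.

Let $|X|=A_0r^2$ and let $Z\in\fh$ be given by Lemma~\ref{Gap-Lemma}. As $|X|\leq\frac12$ and $X$ commutes with $Z$, we have $|w_t|\leq2r$ and $|Zw_t|\geq\frac12|Zw|$ for $0\leq t\leq1$. Lemmas~\ref{Gap-Lemma} and~\ref{Error-Lemma} give
\[ \omega_k(Zw_t,IXw_t)\geq\Big(\frac12-\frac{8c}{\kappa}r^2\Big)|X||Zw_t|^2\geq\frac1{16}|X||Zw|^2=\frac c\kappa r^2|Zw|^2. \]
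Since $\nu_j(w)=0$, Lemma~\ref{Error-Lemma} also gives $\ip{\nu_k(w),Z}\geq-\frac c\kappa r^2|Zw|^2$. Adding, we find
\[ \ip{F(X),Z}=\ip{\nu_k(w),Z}+\int_0^1\omega_k(Zw_t,IXw_t)\,dt\geq0. \]
Because $\ip{X,Z}>0$, the vector $F(X)$ is not a negative multiple of $X$. By Lemma~\ref{Brouwer-Lemma}, $F$ has a zero $X$.

Now put $\rho=\rho_0/2$ and assume $r<\rho$. Since $X$ is fixed by $H_w$, we have $H_w\subset H_{w_1}$. Applying the same construction to $w_1$, with $j$ and $k$ interchanged, gives a zero $y\in H^c\cdot w$ of $\nu_j$ with $H_{w_1}\subset H_y$. By (a), $H_y$ is conjugate to $H_w$. A compact Lie group is not isomorphic to a proper closed subgroup of itself, so the three stabilizers are equal.

(c) Write $N_j(t)=(\nu_j^{-1}(0)\cap B_t)/H$. By (a) and (b) we have well-defined maps $\tau\colon N_0(\rho)\to N_1(R)$ and $\tau'\colon N_1(\rho)\to N_0(R)$, which are mutually inverse wherever the compositions are defined. They are continuous. Indeed, if $w^{(n)}\to w$, any subsequence of the corresponding elements $X^{(n)}$ has a limit point $X$, and by (a) the zero $e^{\ii X}w$ represents the image of $[w]$. For $\eps\leq\rho/2$ the set $\tau(N_0(\eps))$ equals $\tau'^{-1}(N_0(\eps))$ and is therefore open.
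\end{proof}

\section{Local Structure and the Proof of Theorem \ref{Metric-Theorem}}\label{Sec-Local}

We return to a point $p\in\mu^{-1}(0)$ with stabilizer $H$ and slice $W=W_p$. Write $g_0$, $\omega_0$ and $\Omega$ for the restrictions of $g_p$, $(\omega_I)_p$ and $(\omega_\C)_p$ to $W$. With $\fm=\fh^\perp\subset\fg$ and $N=J\fm p\oplus K\fm p$ we have a decomposition into complex representations of $H$,
\[ T_pM=W\oplus(\fm p\oplus I\fm p)\oplus N. \]
The first step is to eliminate the last two summands. The holomorphic part of the following lemma is a local form of Mayrand's normal form \cite{May}, in which we keep track of the metric.

\begin{lemma}\label{Slice-Lemma}
For small $R$ there are an $H$-equivariant holomorphic embedding $s\colon B_R\to M$ of the ball $B_R\subset W$, with $s(0)=p$, and a smooth $H$-equivariant map $Y\colon B_R\to\fm$, such that the following holds for $\sigma(w)=e^{\ii Y(w)}s(w)$.
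\begin{enumerate}[label=(\alph*)]
\item $s^*\omega_\C=\Omega$, $\;\mu_\C\circ s=\mu_{W,\C}$ and $s^*g=g_0+O(|w|^2)$.
\item $Y(w)=O(|w|^2)$, $\;\sigma^*\omega_I=\omega_0+O(|w|^2)$, and $\nu_1=\mu_\R\circ\sigma$ takes values in $\fh$.
\item $\sigma$ induces a homeomorphism from $(\nu_1^{-1}(0)\cap\mu_{W,\C}^{-1}(0))/H$ onto an open neighborhood of $x$ in $\cM$, and $G_{\sigma(w)}=H_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose K\"ahler normal coordinates at $p$, that is, a holomorphic chart $z$ with values in $T_pM$ such that $z(p)=0$, $dz_p=\mathrm{id}$ and $(\nabla dz)_p=0$. These conditions survive averaging over $H$, so we may take $z$ to be $H$-equivariant. We identify a neighborhood of $p$ with its image under $z$. The tensors $g$, $\omega_I$ and $\omega_\C$ are parallel, so they differ from their values at $0$ by $O(|z|^2)$. At $0$ the spaces $W$ and $W^\perp$ are orthogonal for all three. Consequently, if a smooth map $f$ from a ball in $W$ has the form
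\begin{equation}\label{Normal-Jet}
f(w)=w+f_2(w)+O(|w|^3),\qquad f_2\text{ quadratic with values in }W^\perp,
\end{equation}
then $f^*g$, $f^*\omega_I$ and $f^*\omega_\C$ differ from $g_0$, $\omega_0$ and $\Omega$ by $O(|w|^2)$.

(a) Restrict the $\fm\otimes\C$-component of $\mu_\C$ to $W\oplus N$. Its differential at $0$ vanishes on $W$ and is an isomorphism on $N$. Its zero set is therefore locally the image of an equivariant holomorphic map $s_0(w)=w+n(w)$, with $n(w)\in N$ and $n(w)=O(|w|^2)$. By \eqref{Normal-Jet} and the radial Poincar\'e lemma, $s_0^*\omega_\C=\Omega+d\eta$ for an invariant holomorphic $1$-form $\eta=O(|w|^3)$. We now apply Moser's argument. The holomorphic vector fields $V_t$ defined by $(\Omega+t\,d\eta)(V_t,\cdot\,)=-\eta$ are invariant and $O(|w|^3)$. Their time-one flow $\chi(w)=w+O(|w|^3)$ is equivariant and satisfies $\chi^*s_0^*\omega_\C=\Omega$.

Put $s=s_0\circ\chi$. This map is of the form \eqref{Normal-Jet}, which gives the estimate for $s^*g$. The map $\mu_\C\circ s$ takes values in $\fh\otimes\C$ and is a moment map for $\Omega$ vanishing at $0$. Hence it equals $\mu_{W,\C}$.

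(b) Consider the $\fm$-component of $\mu_\R(e^{\ii Y}s(w))$ as a function of $(Y,w)\in\fm\times W$. At $(0,0)$ its derivative in $w$ vanishes, and its derivative in $Y$ is given by the positive definite form $g(Yp,Y'p)$ on $\fm$. Its zero set is thus locally the graph of a smooth equivariant map $Y(w)=O(|w|^2)$. In our coordinates $\sigma(w)=s(w)+IY(w)p+O(|w|^3)$, so $\sigma$ is also of the form \eqref{Normal-Jet}.

(c) The points $e^{\ii Y}z$, with $Y\in\fm$ and $z\in W\oplus N$ small, form an $H$-invariant submanifold $\Sigma$ whose tangent space at $p$ is $(\fg p)^\perp$. By the slice theorem for compact groups, after shrinking $\Sigma$ the map $G\times_H\Sigma\to M$ is an open embedding. So $(\mu^{-1}(0)\cap\Sigma)/H$ is an open neighborhood of $x$, and $G_q=H_q$ for $q\in\Sigma$. A point $e^{\ii Y}z\in\Sigma$ is a zero of $\mu_\C$ if and only if $z$ is, that is, if and only if $z=s(w)$ with $\mu_{W,\C}(w)=0$. It is then a zero of $\mu_\R$ if and only if $Y=Y(w)$ and $\nu_1(w)=0$. Since $\sigma$ is an equivariant embedding into $\Sigma$ for small $R$, the claim follows.
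\end{proof}

\begin{proof}[Proof of Theorem~\ref{Metric-Theorem}]
The identification of $\cC$ for quiver varieties is Proposition~\ref{Local-Quiver-Prop} below. We prove the rest in five steps, decreasing $\eps$ when necessary. All implied constants are independent of the point $w$.

\textbf{Step 1}: Construction of $\phi$. Put $\omega_1=\sigma^*\omega_I$. The form $\omega_1-\omega_0$ is smooth and $O(|w|^2)$, so it satisfies \eqref{Beta-Bound} after decreasing $R$. By equivariance of $\sigma$, the map $\nu_1$ is a moment map for $\omega_1$. Hence Proposition~\ref{Key-Prop} applies, with $\nu_0=\mu_{W,\R}$. As $\mu_{W,\C}^{-1}(0)$ is $H^c$-invariant, $\tau$ restricts to a homeomorphism from $\cC_\eps$ onto an open neighborhood of $0$ in the space appearing in Lemma~\ref{Slice-Lemma}(c). Composing with $\sigma$ gives a homeomorphism $\phi$ from $\cC_\eps$ onto an open neighborhood $U$ of $x$.

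Explicitly, let $\mu_W(w)=0$, $r=|w|<\eps$ and $L=H_w$. Take $X$ from Proposition~\ref{Key-Prop}(b) and put $Y=Y(e^{\ii X}w)$. Then
\begin{equation}\label{Phi-Formula}
\phi[w]=[q],\qquad q=e^{\ii Y}s(e^{\ii X}w)=e^{\ii Y}e^{\ii X}s(w).
\end{equation}
The last equality holds because $s$ is holomorphic and equivariant. The elements $X$ and $Y$ are fixed by $L$ and are $O(r^2)$, and $G_q=L$.

\textbf{Step 2}: The strata correspond. The $H$-stabilizers of points near $w$ are conjugate in $H$ to subgroups of $L$. Such a subgroup is conjugate to $L$ in $G$ only if it equals $L$. Since $\phi$ preserves the $G$-conjugacy class of the stabilizer, it maps the germ of the stratum at $[w]$ onto the germ of the stratum at $[q]$. Thus $\phi$ maps strata homeomorphically onto strata, and corresponding strata have the same dimension.

\textbf{Step 3}: A characterization of $\phi$. By Lemma~\ref{Unique-Lemma} and \eqref{Phi-Formula}, there is an open neighborhood $\mathcal N$ of $1\in G^c$ with the following property for all sufficiently small $\eps$. If $[w']\in\cC_\eps$, $\gamma\in\mathcal N$ and $\mu(\gamma s(w'))=0$, then
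\begin{equation}\label{Phi-Char}
\phi[w']=[\gamma s(w')].
\end{equation}
We take $\eps$ so small that the elements $e^{\ii Y}e^{\ii X}$ of Step 1 all lie in $\mathcal N$.

\textbf{Step 4}: The differential of $\phi$. Fix $w$, and keep $X$, $Y$, $q$ and $L$ as in Step 1. For $w'\in W$ near $w$ put
\[ \Psi(w')=e^{\ii Y}s(e^{\ii X}w'), \]
where $X$ and $Y$ are \emph{not} allowed to vary with $w'$. The map $\Psi$ is holomorphic and $L$-equivariant, sends $w$ to $q$, sends zeros of $\mu_{W,\C}$ to zeros of $\mu_\C$, and satisfies $\Psi^*\omega_\C=\Omega$. The differentials of $e^{\ii X}$ and $e^{\ii Y}$ have norm $1+O(r^2)$, since these are the flows of vector fields whose first derivatives are $O(r^2)$. Together with Lemma~\ref{Slice-Lemma}(a) this gives a constant $A_1$, independent of $w$, with
\begin{equation}\label{Psi-Bound}
|d\Psi_w(u)|\leq(1+A_1r^2)|u|\qquad\text{for all }u\in W.
\end{equation}

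Let $P_w=\mu_W^{-1}(0)\cap W^L$ and $E_w\subset T_wP_w$ be as in Theorem~\ref{Strata-Theorem}, applied to $W$. Let $\fn=\fg^L\cap\mathfrak l^\perp$. For $w'\in P_w$ near $w$ and small $Y'\in\fn$, the point $e^{\ii Y'}\Psi(w')$ lies in $M^L\cap\mu_\C^{-1}(0)$, and its image under $\mu_\R$ lies in $\fn$. The derivative of this image with respect to $Y'$ at $(0,w)$ is given by the form $g(Y_1q,Y_2q)$, which is positive definite on $\fn$. So there is a smooth map $Y'(w')$, defined near $w$ and vanishing at $w$, such that
\[ q(w')=e^{\ii Y'(w')}\Psi(w')\in P_q. \]
Here no bound on $Y'$ or on the size of its domain is needed. By \eqref{Phi-Char}, $\phi[w']=[q(w')]$ for $w'$ near $w$. Hence $\phi$ is smooth on the stratum.

For $u\in E_w$, the vector $dq(u)\in E_q\oplus\fn q$ differs from $d\Psi_w(u)$ by an element of $I\fn q$. Therefore
\begin{equation}\label{Dphi}
d\Psi_w(u)\in E_q\oplus\fn q\oplus I\fn q\qquad\text{and}\qquad d\phi(u)=\pr_{E_q}d\Psi_w(u),
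\end{equation}
where $\pr_{E_q}$ is the orthogonal projection.

\textbf{Step 5}: Conclusion. By \eqref{Dphi}, $d\phi$ is complex linear. The space $\fn q\oplus I\fn q$ is isotropic for $\omega_\C$ and is $\omega_\C$-orthogonal to $E_q$. So \eqref{Dphi} and $\Psi^*\omega_\C=\Omega$ show that $\phi$ preserves $\omega_\C$. In particular $d\phi$ is injective, and (1) follows from Step 2.

By \eqref{Psi-Bound} and \eqref{Dphi} we have $|d\phi(u)|\leq(1+A_1r^2)|u|$ for all $u\in E_w$. For the reverse inequality we use that $\phi$ preserves $\omega_J=\operatorname{Re}\omega_\C$:
\[ |u|^2=\omega_J(u,Ju)=\omega_J(d\phi(u),d\phi(Ju))\leq|d\phi(u)|\,(1+A_1r^2)|u|. \]
These two inequalities give (2).
\end{proof}

\section{Tangent Cones and Higher Derivatives}\label{Sec-Cons}

Call a path in $\cM$ or $\cC$ \emph{admissible} if it is continuous and, after removing finitely many parameter values, each remaining piece is a smooth curve in one stratum. Let $d$ and $d_\cC$ be the distances obtained by minimizing the lengths of admissible paths. Rays in $\cC$ are admissible, and $|dr|\leq1$ on each stratum, so $r$ is the distance to the vertex.

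\begin{corollary}\label{Distance-Cor}
There is a constant $A'$ such that, for small $t$ and all $a,b\in\cC_t$,
\[ |d(\phi(a),\phi(b))-d_\cC(a,b)|\leq A't^2\,d_\cC(a,b). \]
In particular, $(\cM,t^{-1}d,x)$ converges to $(\cC,d_\cC,0)$ in the pointed Gromov--Hausdorff sense as $t\to0$.
\end{corollary}
\begin{proof}
The map $\phi$ identifies admissible paths in $\cC_{5t}$ with those in $\phi(\cC_{5t})$, and changes their lengths by a factor $1+O(t^2)$. Passing through the vertex shows that both distances are less than $3t$. A path that starts in $\cC_t$ and leaves $\cC_{5t}$ has length at least $4t$. Likewise, a path that starts in $\phi(\cC_t)$ and leaves $\phi(\cC_{5t})$ has length at least $4t(1-O(t^2))$. Such paths can thus be ignored, and the estimate follows. For the same reason $\phi(\cC_t)$ contains the ball of radius $t(1-O(t^2))$ about $x$. The last assertion follows by rescaling.
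\end{proof}

\begin{corollary}\label{Derivative-Cor}
Let $\mathcal K\subset\{r=1\}$ be a compact subset of a stratum of $\cC$. On the cone over $\mathcal K$ we have, for every $k\geq0$,
\[ |\nabla^k(\phi^*g-g_\cC)|_{g_\cC}=O(r^{2-k})\qquad\text{as }r\to0, \]
where $\nabla$ is the Levi-Civita connection of $g_\cC$.
\end{corollary}
\begin{proof}
Let $D$ be a relatively compact holomorphic coordinate ball in the stratum, of complex dimension $n$, and let $\omega$ be the K\"ahler form of $g_\cC$ on $D$. Let $\omega_t$ be $t^{-2}$ times the pullback of $\phi^*\omega_I$ under dilation by $t$. By Theorem~\ref{Metric-Theorem}, $\omega_t$ is a Ricci-flat K\"ahler form on $D$ with $|\omega_t-\omega|=O(t^2)$. Moreover $\omega_t^n=\omega^n$, since the volume form of a hyper-K\"ahler metric is determined by $\omega_\C$.

Ricci-flat K\"ahler metrics on a ball that are uniformly equivalent to the Euclidean metric have uniformly bounded derivatives of all orders on any smaller ball; see for instance \cite[Section~3]{HT}. This applies to the $\omega_t$. On a smaller ball, the Poincar\'e lemma and the sup-norm estimate for $\bar\partial$ let us write $\omega_t-\omega=\ii\partial\bar\partial u_t$ with $\sup|u_t|=O(t^2)$. The function $u_t$ solves
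\[ \ii\partial\bar\partial u_t\wedge\sum_{l=0}^{n-1}\omega_t^l\wedge\omega^{n-1-l}=0. \]
This is a linear, uniformly elliptic equation whose coefficients are bounded in every $C^k$. By the Schauder estimates, all derivatives of $u_t$ are $O(t^2)$ on a still smaller ball. Cover $\mathcal K$ by finitely many such balls and undo the scaling.
\end{proof}

\begin{corollary}\label{Orbifold-Cor}
Suppose that $\cC$ is the flat cone $\C^2/\Gamma$, where $\Gamma\subset\operatorname{SU}(2)$ is finite, and that $\cC-\{0\}$ is a stratum. Then the hyper-K\"ahler structure induced by $\phi$ on $B_\eps-\{0\}\subset\C^2$ extends real analytically to $B_\eps$.
\end{corollary}
\begin{proof}
The tensors $I$ and $\omega_\C$ are constant in this chart. By Corollary~\ref{Derivative-Cor} with $k=0,1$, the form $\phi^*\omega_I$ extends to a closed positive $(1,1)$-form of class $C^1$ on $B_\eps$. A potential $u$ for this form has $\Delta u\in C^1$, so $u\in C^{2,\alpha}_{\mathrm{loc}}$ for $\alpha<1$. It solves the elliptic equation $\det(u_{j\bar k})=\text{const}$, and is therefore real analytic by elliptic regularity. The hyper-K\"ahler identities hold at $0$ by continuity.
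\end{proof}

\begin{remark}\label{Sharp-Remark}
The bound $Ar^2$ in Theorem~\ref{Metric-Theorem} cannot be replaced by $o(r^2)$. At a smooth point, such a bound would make the $2$-jet of $\phi^*g$ Euclidean, so the curvature would vanish there. This fails for the Eguchi--Hanson space, which is a non-flat quiver variety of type $\widetilde A_1$. For an example at a singular point, take the product of this space with $\C^2/\{\pm1\}$ and apply the same argument to the singular stratum.
\end{remark}

\section{Quiver Varieties}\label{Sec-Quiver}

Let $Q$ be any quiver, with loops allowed. Its double $\ovl Q$ has an additional reversed edge $\bar h$ for each $h\in Q$. Put $\bar{\bar h}=h$, and let $\varepsilon=1$ on the old edges and $\varepsilon=-1$ on the new ones. A point of $\Rep(\ovl Q,v)$ is a family of linear maps $p_h\colon\C^{v_j}\to\C^{v_i}$, one for each edge $h\colon j\to i$ of $\ovl Q$. Put $\lambda=\xi_2+\ii\xi_3$. Up to nonzero constant factors, which play no role below, the equation $\mu(p)=\xi$ reads
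\begin{equation}\label{Quiver-Eq}
\sum_{h\colon j\to i}(p_hp_h^*-p_{\bar h}^*p_{\bar h})=\xi_{1,i},\qquad
\sum_{h\colon j\to i}\varepsilon(h)p_hp_{\bar h}=\lambda_i\qquad(i\in Q_0).
\end{equation}
The solutions of the second equation are the modules over the deformed preprojective algebra $\Pi^\lambda$. We use the symmetric form
\[ (\alpha,\beta)=2\sum_i\alpha_i\beta_i-\sum_{h\colon j\to i\text{ in }\ovl Q}\alpha_j\beta_i \]
on $\Z^{Q_0}$.

Call $p$ \emph{irreducible} if no proper nonzero graded subspace is invariant under all $p_h$ and $p_h^*$. Every $p\in\mu^{-1}(\xi)$ is an orthogonal direct sum $\bigoplus_ap_a^{\oplus n_a}$ of pairwise inequivalent irreducible solutions of \eqref{Quiver-Eq}. By Schur's lemma its stabilizer is $H=\prod_aU(n_a)$. As in \cite{Helle}, the point $x=[p]$ is called \emph{regular} if $H$ consists of scalars, that is, if $p$ is irreducible, and \emph{singular} otherwise.

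Let $\gamma_a$ be the dimension vector of $p_a$. The \emph{local quiver} $Q_x$ has the indices $a$ as vertices, with $-(\gamma_a,\gamma_b)$ edges between distinct vertices $a$ and $b$, oriented arbitrarily, and $1-\frac12(\gamma_a,\gamma_a)$ loops at $a$. Its dimension vector is $v_x=(n_a)$. The following is well known \cite[Section~6]{Nak}, \cite{CB03}; we include the short proof.

\begin{proposition}\label{Local-Quiver-Prop}
The numbers of edges and loops above are nonnegative, and $W_p$ is isometrically isomorphic to $\Rep(\ovl{Q_x},v_x)$ as a quaternionic representation of $H=G_{v_x}$. Hence $\cC=\cM_0(Q_x,v_x)$.
\end{proposition}
\begin{proof}
As a complex representation of $H$, the complement $W_p^\perp$ consists of two copies of $\fm\otimes\C$. Put $U_{ab}=\Hom(\C^{n_a},\C^{n_b})$. In the complex representation ring of $H$,
\[ W_p=\Rep(\ovl Q,v)-2\,\fg_v\otimes\C+2\,\fh\otimes\C=2\sum_aU_{aa}-\sum_{a,b}(\gamma_a,\gamma_b)U_{ab}. \]
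For $a\neq b$, the representation $U_{ab}$ is irreducible and occurs in no other term, so $-(\gamma_a,\gamma_b)\geq0$. The same formula for the point $p_a$ alone shows that $2-(\gamma_a,\gamma_a)\geq0$. The right-hand side is thus the class of $\Rep(\ovl{Q_x},v_x)$. Finally, unitary quaternionic representations of a compact group that are isomorphic over $\C$ are isomorphic by a quaternionic isometry.
\end{proof}

Multiplication by a unit quaternion is an isometry of $\Rep(\ovl Q,v)$ that commutes with $G_v$ and with direct sums, and it rotates $\mu$ by the corresponding element of $\operatorname{SO}(3)$. In studying the decompositions of points of $\mu^{-1}(\xi)$ into irreducibles we may therefore rotate $\xi$. The nonzero vectors $\alpha\cdot\xi\in\R^3$, for $\alpha\in\Z^{Q_0}$, form a countable set. After a rotation none of them lies on the first axis, that is,
\begin{equation}\label{Generic}
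\alpha\cdot\lambda=0\quad\Longrightarrow\quad\alpha\cdot\xi=0\qquad\text{for all }\alpha\in\Z^{Q_0}.
\end{equation}
The next lemma is a special case of King's theorem \cite{King}, with real weights.

\begin{lemma}\label{King-Lemma}
If \eqref{Generic} holds, the points of $\cM_\xi(Q,v)$ correspond bijectively to the isomorphism classes of semi-simple $\Pi^\lambda$-modules of dimension $v$. Irreducible summands correspond to simple summands.
\end{lemma}
\begin{proof}
Taking traces in \eqref{Quiver-Eq} shows that the dimension vector $\alpha$ of any $\Pi^\lambda$-module satisfies $\alpha\cdot\lambda=0$, and hence $\alpha\cdot\xi_1=0$. Let $p\in\mu^{-1}(\xi)$ and let $\pi$ be the orthogonal projection onto a submodule, of dimension $\alpha$. The trace of the first equation against $\pi$ gives
\[ \sum_h|\pi p_h(1-\pi)|^2=\alpha\cdot\xi_1=0. \]
So the orthogonal complement is also a submodule. Thus $p$ is semi-simple, and it is simple exactly when it is irreducible. Two points of $\mu^{-1}(\xi)$ that define isomorphic modules lie in one $G_v^c$-orbit. They then lie in one $G_v$-orbit by the proof of Lemma~\ref{Unique-Lemma}, the complex action now being globally defined.

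It remains to show that the orbit of a simple module $p$, of dimension $\gamma$, meets $\mu_\R^{-1}(\xi_1)$. Let $E\subset\fg_\gamma$ be the orthogonal complement of the scalars. Since $\gamma\cdot\xi_1=0$, the map $F(X)=\mu_\R(e^{\ii X}p)-\xi_1$ takes $E$ to $E$. For a unit vector $X\in E$, let $p=\sum p_m$ be the decomposition into eigenvectors of $\ii X$ with eigenvalues $m\in\R$. Then
\[ \ip{F(tX),X}=\tfrac12\sum_mme^{2tm}|p_m|^2-\ip{\xi_1,X}. \]
Some $p_m$ with $m>0$ is nonzero, for otherwise the lowest eigenspace of $\ii X$ on $\bigoplus_i\C^{\gamma_i}$ would be a proper submodule. So this function of $t$ increases to $+\infty$. By compactness of the unit sphere, it is positive for all $X$ once $t$ is large. Lemma~\ref{Brouwer-Lemma} now gives a zero of $F$.
\end{proof}

\section{Classification of Singularities and the Proof of Theorem \ref{Dynkin-Theorem}}\label{Sec-Class}

Let $Q$ be an extended Dynkin quiver, and rotate $\xi$ so that \eqref{Generic} holds. The form $(\cdot,\cdot)$ is positive semi-definite with radical $\Z\delta$. The real roots are the elements of $\Phi+\Z\delta$, and the imaginary roots are the nonzero multiples of $\delta$. Let $R$ be the set of positive roots $\alpha$ with $\alpha\cdot\xi=0$. In this case Crawley-Boevey's theorem takes the following form.

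\begin{theorem}[{\cite[Theorem~1.2]{CB01}} and the remarks following it]\label{CB-Theorem}
The dimension vectors of the simple $\Pi^\lambda$-modules are $\delta$, provided that $\delta\in R$, and the real roots in $R$ that are not sums of two or more elements of $R$. For each of these real roots the simple module is unique up to isomorphism.
\end{theorem}

Suppose that $\delta\cdot\xi=0$. Let $\alpha_{j,1},\dots,\alpha_{j,l_j}$ be the base of $\Phi_j$ consisting of positive roots of $\Phi$, and let $\theta_j=\sum_{a\geq1}n_{j,a}\alpha_{j,a}$ be the highest root of $\Phi_j$. Put $\alpha_{j,0}=\delta-\theta_j$ and $n_{j,0}=1$, so that $\sum_{a\geq0}n_{j,a}\alpha_{j,a}=\delta$. The following lemma reproduces the argument of \cite[Section~6]{Helle} in the form we need.

\begin{lemma}\label{Root-Lemma}
If $\delta\cdot\xi=0$, the real roots in Theorem~\ref{CB-Theorem} are exactly the $\alpha_{j,a}$. An integral combination $\sum c_{j,a}\alpha_{j,a}$ lies in $\Z\delta$ if and only if $c_{j,a}=m_jn_{j,a}$ for some integers $m_j$, and it then equals $(\sum m_j)\delta$.
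\end{lemma}
\begin{proof}
A real root in $R$ is either a positive root of some $\Phi_j$, or has the form
\[ \alpha+m\delta=\alpha_{j,0}+(\alpha+\theta_j)+(m-1)\delta\qquad\text{with }\alpha\in\Phi_j,\ m\geq1. \]
In both cases it is a sum of elements $\alpha_{j,a}$. Conversely, suppose that $\alpha_{j,a}$ is a sum of two or more elements of $R$, and consider the coordinate at the vertex $0$. If $a\geq1$, all the summands lie in $\Phi$, which is impossible for an element of the base. If $a=0$, one summand is $\delta-\alpha$ with $\alpha\in\{0\}\cup\bigcup_i\Phi_i$, and the others are positive roots in $\bigcup_i\Phi_i$. Then $\alpha$ is $\theta_j$ plus a nonempty sum of such roots, contradicting the maximality of $\theta_j$.

The second assertion holds because the $\alpha_{j,a}$ with $a\geq1$ are linearly independent modulo $\delta$, while $\alpha_{j,0}\equiv-\theta_j$.
\end{proof}

Let $S_{j,a}$ be the simple module of dimension $\alpha_{j,a}$, and put $S_j=\bigoplus_aS_{j,a}^{\oplus n_{j,a}}$.

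\begin{proof}[Proof of Theorem~\ref{Dynkin-Theorem}]
(1) By Lemma~\ref{King-Lemma}, the singular points are the semi-simple modules of dimension $\delta$ that are not simple. By Lemma~\ref{Root-Lemma} these are exactly $S_1,\dots,S_k$. The bijection does not depend on the rotation, since $\Phi_j$ is determined by the dimension vectors of the irreducible summands of the corresponding point $x_j$.

The local quiver at $x_j$ has no loops and has $-(\alpha_{j,a},\alpha_{j,b})$ edges between $a$ and $b$. It is therefore an extended Dynkin quiver of the type of $\Phi_j$, and $v_{x_j}=(n_{j,a})_a$ is its minimal positive imaginary root. By Proposition~\ref{Local-Quiver-Prop} and \cite[Corollary~3.2]{Kr}, the cone at $x_j$ is the flat cone $\C^2/\Gamma_j$, and it is regular away from the vertex. Now apply Theorem~\ref{Metric-Theorem} and Corollary~\ref{Orbifold-Cor}, with the original complex structures.

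(2) Suppose first that $\delta\cdot\xi\neq0$. Each simple module is then determined by its dimension vector, so it suffices to show that these vectors are linearly independent. Any two distinct ones satisfy $(\gamma,\gamma')\leq0$, by Proposition~\ref{Local-Quiver-Prop} applied to the direct sum. A linear relation can be written as $u=\sum a_\gamma\gamma=\sum b_\gamma\gamma$, with nonnegative coefficients of disjoint supports. Then $(u,u)\leq0$, so $u$ is a multiple of $\delta$. Since $u\cdot\xi=0$, we get $u=0$, and the relation is trivial.

Now let $\delta\cdot\xi=0$. Every semi-simple module of dimension $v$ can be written as
\[ T_1\oplus\dots\oplus T_m\oplus T_*, \]
where $T_1,\dots,T_m$ have dimension $\delta$, and $T_*$ is a sum of modules $S_{j,a}$ that has no $S_j$ as a direct summand. If $T_*$ and $T_*'$ arise in this way from two modules of dimension $v$, their dimension vectors differ by a multiple of $\delta$. By Lemma~\ref{Root-Lemma} their multiplicities differ by $m_jn_{j,a}$. Since neither contains $S_j$, all $m_j$ vanish. Thus $T_*$ and $m$ depend only on $v$. The modules $T_1,\dots,T_m$ are determined up to order, because different $S_j$ have no simple summand in common.

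Choose a solution $p_*$ of \eqref{Quiver-Eq} representing $T_*$. We have shown that
\[ (p_1,\dots,p_m)\longmapsto p_1\oplus\dots\oplus p_m\oplus p_* \]
induces a continuous bijection $\Sym^m\cM_\xi(Q,\delta)\to\cM_\xi(Q,v)$. It is proper, since $|p|^2$ is additive under direct sums, and is therefore a homeomorphism. The tuples of distinct regular points are mapped onto an open set with a single orbit type. The map is induced by an affine quaternionic isometric embedding, so on these tuples it is smooth and preserves the three K\"ahler forms. Hence it is a hyper-K\"ahler isometry there.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of quiver varieties}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem{CS} S.-K.~Chiu and G.~Sz\'ekelyhidi, \emph{Higher regularity for singular K\"ahler--Einstein metrics}, arXiv:2202.11083.

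\bibitem{CB01} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. \textbf{126} (2001), 257--293.

\bibitem{CB02} W.~Crawley-Boevey, \emph{Decomposition of Marsden--Weinstein reductions for representations of quivers}, Compositio Math. \textbf{130} (2002), 225--239.

\bibitem{CB03} W.~Crawley-Boevey, \emph{Normality of Marsden--Weinstein reductions for representations of quivers}, Math. Ann. \textbf{325} (2003), 55--79.

\bibitem{DS} A.~Dancer and A.~Swann, \emph{The geometry of singular quaternionic K\"ahler quotients}, Internat. J. Math. \textbf{8} (1997), 595--610.

\bibitem{DR} P.~Dimakis and F.~Rochon, \emph{Asymptotic geometry at infinity of quiver varieties}, arXiv:2410.15424.

\bibitem{HS} H.-J.~Hein and S.~Sun, \emph{Calabi--Yau manifolds with isolated conical singularities}, Publ. Math. IH\'ES \textbf{126} (2017), 73--130.

\bibitem{HT} H.-J.~Hein and V.~Tosatti, \emph{Higher-order estimates for collapsing Calabi--Yau metrics}, Camb. J. Math. \textbf{8} (2020), 683--773.

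\bibitem{Helle} G.~O.~Helle, \emph{Singular quiver varieties over extended Dynkin quivers}, Quart. J. Math. \textbf{74} (2023), 911--938; arXiv:2208.09359.

\bibitem{HKLR} N.~J.~Hitchin, A.~Karlhede, U.~Lindstr\"om and M.~Ro\v cek, \emph{Hyperk\"ahler metrics and supersymmetry}, Comm. Math. Phys. \textbf{108} (1987), 535--589.

\bibitem{KN} G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{King} A.~D.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. \textbf{45} (1994), 515--530.

\bibitem{Kr} P.~B.~Kronheimer, \emph{The construction of ALE spaces as hyper-K\"ahler quotients}, J. Differential Geom. \textbf{29} (1989), 665--683.

\bibitem{May} M.~Mayrand, \emph{Stratification of singular hyperk\"ahler quotients}, Complex Manifolds \textbf{9} (2022), 261--284.

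\bibitem{Nak} H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{NO} Y.~Namikawa and Y.~Odaka, \emph{Canonical torus action on symplectic singularities}, arXiv:2503.15791.

\bibitem{Od} Y.~Odaka, \emph{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510.

\bibitem{Pal} R.~S.~Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{St} G.~W.~Stewart, \emph{On scaled projections and pseudoinverses}, Linear Algebra Appl. \textbf{112} (1989), 189--193.

\bibitem{Zh} J.~Zhang, \emph{On polynomial convergence to tangent cones for singular K\"ahler--Einstein metrics}, arXiv:2407.07382.

\end{thebibliography}

\end{document}
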